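\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6.2in, 9in}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}

\title[The Harnack inequality for complete hypersurfaces]{The differential Harnack inequality for complete convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Andrews' differential Harnack inequality holds on every complete, weakly convex hypersurface moving by a positive power of a one-homogeneous, inverse-concave function of its principal curvatures. Nothing is assumed at infinity. This removes the uniform ellipticity, uniform inverse-concavity, curvature bound and gradient estimates from a theorem of Lynch. For boundaries of convex sets the inequality comes from an inclusion between Minkowski sums of solutions, which also gives uniqueness and allows anisotropic and inhomogeneous speeds. Among strictly convex solutions, only solitons attain equality.
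\end{abstract}

\maketitle

\section{Introduction}

A differential Harnack inequality limits how fast a positive quantity can decrease along a parabolic flow. The model is the estimate of Li and Yau for the heat equation \cite{LY}. For convex hypersurfaces the quantity in question is the speed. Hamilton \cite{Ham} proved such an inequality for the mean curvature flow, Chow \cite{Chow} for flows by powers of the Gauss curvature, and Andrews \cite{And} for a wide class of flows which includes all positive powers of inverse-concave speeds. The theorems of Chow and Andrews concern compact hypersurfaces. Singularity models, to which one would most like to apply them, are frequently noncompact.

Hamilton's argument allows noncompact solutions of bounded curvature. The curvature bound was removed by Daskalopoulos and S\'aez \cite{DS} for convex entire graphs, and by Bourni, Langford and Lynch \cite{BLL} for all mean curvature flows which bound convex sets. These proofs combine approximation by compact solutions with a uniqueness theorem for that flow (see also \cite{ADS}). Compact approximation has also been used to study noncompact flows by powers of the Gauss curvature \cite{CCD}.

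For general fully nonlinear speeds, the best result we know of is due to Lynch \cite{Lyn}. It treats one-homogeneous inverse-concave speeds under four further hypotheses on the solution: bounded curvature, uniform ellipticity, a uniform version of inverse-concavity, and scaling-invariant bounds for the first two derivatives of the second fundamental form. (Fewer are needed if the speed is convex.) We show that all four can be dropped, and that the speed can be raised to any positive power.

\subsection{Main results}
Our setting is that of \cite{Lyn}, with an added exponent $\alpha>0$. Thus $\Gamma\subset\R^n$ is an open, symmetric, convex cone containing $\R^n_+$, and $\gamma:\Gamma\to(0,\infty)$ is smooth, symmetric, one-homogeneous and strictly increasing in each variable. We also view $\gamma$ as a function of symmetric matrices, and call it \emph{inverse-concave} if
\[\gamma_*(R):=\gamma(R^{-1})^{-1}\]
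is concave on positive-definite matrices. This is equivalent to the definition in \cite{Lyn}; see \cite[Section 2]{AMZ}. Throughout, we put
\[\sigma=\frac{1}{1+\alpha},\qquad \beta=\frac{\alpha}{1+\alpha}.\]

Let $M$ be a connected $n$-manifold. A solution is a smooth family of immersions $F(\cdot,t):M\to\R^{n+1}$, with unit normal $\nu$, second fundamental form $A=D\nu$ and principal curvatures $\lambda\in\Gamma$, such that
\begin{equation}\label{flow}
\partial_tF=-G\nu,\qquad G=\gamma(\lambda)^\alpha.
\end{equation}
It is \emph{complete} if each induced metric $g(t)$ is complete. We write $M_t=F(M,t)$.

\begin{theorem}\label{main}
Let $\gamma$ be inverse-concave and $\alpha>0$. Every complete solution $F:M\times[0,T]\to\R^{n+1}$ of \eqref{flow} with $A\geq0$ satisfies
\begin{equation}\label{harnack}
\partial_tG+2\langle\nabla G,V\rangle+A(V,V)+\frac{\alpha}{1+\alpha}\,\frac Gt\geq0
\end{equation}
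for all $(x,t)\in M\times(0,T]$ and $V\in T_xM$.
\end{theorem}

The solution need not be embedded or proper. The constant is the one in the compact case, and is attained by expanding solitons. Sending the initial time to $-\infty$ gives the following, which removes the noncollapsing, $k$-convexity and curvature hypotheses from \cite[Theorem 1.2]{Lyn}.

\begin{corollary}\label{ancient}
If $\gamma$ is inverse-concave, every complete ancient solution of \eqref{flow} with $A\geq0$ satisfies
\[\partial_tG+2\langle\nabla G,V\rangle+A(V,V)\geq0.\]
\end{corollary}

When the hypersurfaces bound convex sets we prove more, for more general speeds. Consider pairs $(\nu,A)$, where $\nu\in S^n$ and $A\geq0$ is a symmetric form on $\nu^\perp$, extended by zero in the direction $\nu$. A function $f(\nu,A)\geq0$ is \emph{$\alpha$-admissible} if it is continuous, nondecreasing in $A$, positive when $A>0$, and
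\[f_*(\nu,R):=f(\nu,R^{-1})^{-1/\alpha}\]
is concave in $R>0$. A \emph{convex solution} for $f$ is a smooth family of immersions satisfying $\partial_tF=-G\nu$ with $G=f(\nu,A)$, such that $M_t=\partial\Omega_t$ and $\nu$ points out of $\Omega_t$. Here $\Omega_t$ is a closed convex set with nonempty interior, other than a halfspace.

\begin{theorem}\label{minkowski}
Let $f$ be $\alpha$-admissible, and let $\Omega^1$, $\Omega^2$, $\Omega$ be convex solutions defined on $[0,t_1]$, $[0,t_2]$, $[0,t]$ respectively. Suppose $s_1,s_2>0$, $s_1+s_2=1$ and $t^\sigma\leq s_1t_1^\sigma+s_2t_2^\sigma$. Then
\[s_1\Omega^1_0+s_2\Omega^2_0\subset\Omega_0\quad\Longrightarrow\quad s_1\Omega^1_{t_1}+s_2\Omega^2_{t_2}\subset\Omega_t.\]
\end{theorem}

\begin{corollary}\label{convex}
Let $f$ be $\alpha$-admissible, and let $\Omega$, $\Omega'$ be convex solutions on $[0,T]$.
\begin{enumerate}
\item[(i)] If $\Omega'_0\subset\Omega_0$ then $\Omega'_t\subset\Omega_t$ for all $t$. In particular, $\Omega_0$ determines $\Omega_t$.
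\item[(ii)] The sets $\Omega_t$ decrease with $t$, and all have the same recession cone.
\item[(iii)] The inequality \eqref{harnack} holds.
\end{enumerate}
\end{corollary}

The one remaining structural hypothesis cannot simply be omitted.

\begin{proposition}\label{necessary}
Suppose $\partial\gamma/\partial\lambda_i>0$ on $\Gamma$, but do not assume inverse-concavity.
\begin{enumerate}
\item[(i)] If the conclusion of Theorem~\ref{minkowski} holds for all compact, strictly convex solutions of \eqref{flow}, then $\gamma$ is inverse-concave.
\item[(ii)] If $\{0\}\times\R^{n-1}_+\subset\Gamma$ and \eqref{harnack} holds for all compact solutions with $A\geq0$, then $\gamma(0,\cdot)$ is inverse-concave on $\R^{n-1}_+$.
\end{enumerate}
\end{proposition}

We do not know whether \eqref{harnack} alone forces $\gamma$ itself to be inverse-concave.

\subsection{Examples}
Let $E_k$ be the elementary symmetric polynomials. Theorem~\ref{main} applies to all positive powers of $(E_k/E_l)^{1/(k-l)}$ for $0\leq l<k\leq n$, of the power means with exponent at least $-1$, and of the speed $(\sum_{i<j}(\lambda_i+\lambda_j)^{-1})^{-1}$ of Brendle and Huisken \cite{BH}. The harmonic mean is included, although it is not strictly inverse-concave. For such $\gamma$, Corollary~\ref{convex} also covers $\varphi(\nu)\gamma^\alpha$ with $\varphi>0$ continuous, and $\gamma^\alpha(1+\gamma)^{-\alpha}$.

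In contrast, \eqref{harnack} fails for $\gamma=(\sum_{i<j}(\lambda_i+\lambda_j)^{-2})^{-1/2}$ when $n=3$. The dual of $\gamma(0,\cdot)$ is $(a^2+b^2+a^2b^2(a+b)^{-2})^{1/2}$. This tends to $1$ at $(1,0)$ and $(0,1)$ and equals $3/4$ at their midpoint, so Proposition~\ref{necessary}(ii) applies.

\subsection{Translating and expanding solitons}
If $A>0$, the minimum over $V$ of $2\langle\nabla G,V\rangle+A(V,V)$ is $-A^{-1}(\nabla G,\nabla G)$. Part (i) of the next theorem was proved in \cite[Corollary 1.3]{Lyn} for $\alpha=1$, assuming strict inverse-concavity, bounded curvature, uniform ellipticity and the Harnack inequality itself.

\begin{theorem}\label{rigidity}
Let $\gamma$ be inverse-concave, and let $F$ be a complete solution of \eqref{flow} with $A>0$.
\begin{enumerate}
\item[(i)] If $F$ is defined for $t\in(-\infty,0]$ and $\partial_tG-A^{-1}(\nabla G,\nabla G)$ vanishes at one point, then $M_t=M_0+t\xi$ for some $\xi\in\R^{n+1}$ and all $t$.
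\item[(ii)] If $F$ is defined for $t\in(0,T]$ and $\partial_tG-A^{-1}(\nabla G,\nabla G)+\beta G/t$ vanishes at one point, then $M_t-p=(t/T)^\sigma(M_T-p)$ for some $p\in\R^{n+1}$ and all $t$.
\end{enumerate}
\end{theorem}

\subsection{Pointwise Harnack estimate}
Let $x:[t_0,t_1]\to M$ be a smooth path, with $0<t_0<t_1\leq T$. Taking $V=\dot x/2$ in Theorem~\ref{main} and integrating gives
\[G(x(t_1),t_1)\geq\Big(\frac{t_0}{t_1}\Big)^{\beta}\exp\Big(-\frac14\int_{t_0}^{t_1}\frac{A(\dot x,\dot x)}{G}\,dt\Big)\,G(x(t_0),t_0).\]

\subsection{Methods and their sources}
The hypotheses in \cite{Lyn} control the errors made in localising the evolution equation of the Harnack quantity. We prove \eqref{harnack} without using that equation. For compact solutions, Bourni and Langford \cite{BL} derived \eqref{harnack} from power concavity of the arrival time, using Korevaar's concavity maximum principle \cite{Kor}. For mean curvature flow this concavity is already in Evans--Spruck \cite{ES}. Theorem~\ref{minkowski} is a noncompact version for three different solutions, and the test vectors in Lemma~\ref{algebra} are those of \cite{BL}. Related Minkowski convolutions of parabolic equations are studied in \cite{ILS}.

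To work at infinity we borrow two devices from the level set literature. One is penalisation, with a test function that is flat at zero distance \cite{GGIS,IS}. The other is the use of a dilation to separate two sets uniformly \cite{Son,BCL}. Together with a truncation of the curvature, they reduce the problem to a compact set of curvatures, where continuity of the speed suffices.

This leaves cylinders over locally convex plane curves, such as spirals. We compare these with expanding solitons by counting sign changes, in the manner of Sturmian theory \cite{Ang}.

\section{Inverse-concavity}\label{sec algebra}

The first lemma is essentially \cite[Lemma 1]{AMZ}.

\begin{lemma}\label{extension}
If $\gamma$ is inverse-concave, there is an $\alpha$-admissible $f$ which equals $\gamma(A)^\alpha$ whenever $A\geq0$ has eigenvalues in $\Gamma$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,\infty)^n$ put $\bar\gamma(\lambda)=\inf_{\varepsilon>0}\gamma(\lambda_1+\varepsilon,\dots,\lambda_n+\varepsilon)$. This function is symmetric, nondecreasing, one-homogeneous and upper semicontinuous, and agrees with $\gamma$ where both are defined. Given $\varepsilon\in(0,1)$, every $\lambda'\in[0,\infty)^n$ near enough to $\lambda$ satisfies $\lambda'\geq(1-\varepsilon)\lambda$ componentwise. So $\bar\gamma$ is also lower semicontinuous. Take $f=\bar\gamma^\alpha$, for which $f_*=\gamma_*$.
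\end{proof}

For any $\alpha$-admissible $f$, the function $f_*$ is positive and concave. Hence
\begin{equation}\label{subhom}
f_*(\nu,\mu R)\geq\mu f_*(\nu,R)\qquad\text{for }0<\mu\leq1.
\end{equation}

\begin{lemma}\label{algebra}
Let $f$ be $\alpha$-admissible. Suppose $a_1,a_2>0$, $a_1+a_2\leq1$, and that $c,t_1,t_2\geq0$ satisfy $c^\sigma\leq\sum a_it_i^\sigma$. Let $A,A_1,A_2\geq0$ be forms on $\nu^\perp$ such that
\begin{equation}\label{parallel}
A\Big(\sum a_iw_i,\sum a_iw_i\Big)\leq\sum a_iA_i(w_i,w_i)\qquad\text{for all }w_1,w_2\in\nu^\perp.
\end{equation}
Then $cf(\nu,A)\leq\sum a_it_if(\nu,A_i)$.
\end{lemma}
\begin{proof}
Adding $\varepsilon I$ to $A_i$ preserves \eqref{parallel}, so by continuity we may take $A_i>0$. Let $R=\sum a_iA_i^{-1}$ and $b_i=f_*(\nu,A_i^{-1})$. The choice $w_i=A_i^{-1}\zeta$ gives $A(R\zeta,R\zeta)\leq R(\zeta,\zeta)$ for all $\zeta$, that is, $A\leq R^{-1}$. By monotonicity, concavity and \eqref{subhom},
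\[f(\nu,A)\leq f_*(\nu,R)^{-\alpha}\leq\Big(\sum a_ib_i\Big)^{-\alpha}.\]
Since $\sigma+\alpha\sigma=1$, H\"older's inequality gives
\[c^\sigma\leq\sum(a_it_ib_i^{-\alpha})^\sigma(a_ib_i)^{\alpha\sigma}\leq\Big(\sum a_it_ib_i^{-\alpha}\Big)^\sigma\Big(\sum a_ib_i\Big)^{\alpha\sigma}.\]
As $b_i^{-\alpha}=f(\nu,A_i)$, the claim follows.
\end{proof}

We also recall the Gauss map parametrisation \cite{And}. Where $A>0$, we may use $z=\nu\in S^n$ as a coordinate. A subscript $t$ will denote the time derivative at fixed $z$. For a function $u$ on $(S^n,\bar g)$ let $\mathcal R[u]=\bar\nabla^2u+u\bar g$, which is the differential of the map $uz+\bar\nabla u$. If $h=\langle F,\nu\rangle$, then $F=hz+\bar\nabla h$ and $R:=A^{-1}=\mathcal R[h]$. Along \eqref{flow} we have $\partial_t\nu=\nabla G$, and so
\begin{equation}\label{gauss}
h_t=-G=-\gamma_*(R)^{-\alpha},\qquad G_t=\partial_tG-A^{-1}(\nabla G,\nabla G).
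\end{equation}
Thus \eqref{harnack} is equivalent to $G_t+\beta G/t\geq0$. Differentiating \eqref{gauss} gives
\begin{equation}\label{linear}
G_t=\mathcal LG,\qquad\mathcal Lu:=\alpha\gamma_*^{-\alpha-1}\dot\gamma_*^{ij}\,\mathcal R[u]_{ij}.
\end{equation}

\section{Application of the maximum principle}

We need only one fact about how a convex solution depends on time.

\begin{lemma}\label{topology}
For a convex solution, the set $\{(p,t):p\in\Omega_t\}$ is closed, and the set $\{(p,t):p\in\inte\Omega_t\}$ is relatively open in $\R^{n+1}\times[0,T]$.
\end{lemma}
\begin{proof}
The first set is the intersection over $y\in M$ of the closed sets defined by $\langle F(y,t)-p,\nu(y,t)\rangle\geq0$. For the second, a closed convex set with interior which is neither $\R^{n+1}$ nor a halfspace is the convex hull of its boundary \cite[Theorem 18.4]{Roc}. So an interior point of $\Omega_t$ is interior to the convex hull of finitely many points $F(y_j,t)$. This persists when $p$ and $t$ vary slightly.
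\end{proof}

\begin{proof}[Proof of Theorem~\ref{minkowski}]
Translating all three solutions by one vector, we may assume $B_r(0)\subset\Omega_0$. Fix $\mu\in(0,1)$, and put $a_i=\mu s_i$ and $c=\mu^{1+\alpha}t$, so that $c^\sigma\leq\sum a_it_i^\sigma$. We will prove that
\begin{equation}\label{goal}
a_1\Omega^1_{t_1}+a_2\Omega^2_{t_2}\subset\Omega_c.
\end{equation}
The theorem then follows from Lemma~\ref{topology} on letting $\mu\to1$.

\emph{Step 1: Penalisation.} For $\tau\in[0,1]$ let $\rho(p,\tau)=\dist(p,\R^{n+1}\setminus\Omega_{c\tau})$. By Lemma~\ref{topology} this is lower semicontinuous. Put $\delta=\min\{1,(1-\mu)r\}$. Since $\mu\Omega_0+(1-\mu)B_r(0)\subset\Omega_0$, we have $\rho(\cdot,0)\geq\delta$ on $a_1\Omega_0^1+a_2\Omega^2_0$. Set
\[m=2+\alpha,\qquad\eta=\tfrac12\delta^m,\qquad\psi(x)=\sqrt{1+|x|^2},\]
and note that $|D\psi|\leq1$ and $D^2\psi\leq I$. On the closed set of triples $(x_1,x_2,\tau)$ with $x_i\in\Omega^i_{t_i\tau}$, define
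\[Z=\rho(a_1x_1+a_2x_2,\tau)^m+\eta\tau+\varepsilon\psi(x_1)+\varepsilon\psi(x_2).\]
This function is lower semicontinuous and tends to infinity with $|x_1|+|x_2|$, so it has a minimum.

Suppose \eqref{goal} fails. Then $\min Z<\delta^m$ for all small $\varepsilon>0$. At a minimum point $(x_1,x_2,\tau)$ we therefore have $\tau>0$ and $\rho<1$. Write $p=\sum a_ix_i$ and $\Lambda=m\rho^{m-1}$, where $\rho=\rho(p,\tau)$. Constants below are independent of $\varepsilon$.

\emph{Step 2: First derivatives.} For each $y\in M$, the function
\[\ell(p',\tau')=\max\{0,\langle F(y,c\tau')-p',\nu(y,c\tau')\rangle\}\]
is at least $\rho(p',\tau')$. We choose $y$ so that equality holds at $(p,\tau)$. If $\rho>0$, take $z=F(y,c\tau)$ to be a point of $M_{c\tau}$ nearest to $p$. If $\rho=0$, take any supporting halfspace whose interior omits $p$. Let $\nu$, $A$, $G$ denote the values at $(y,c\tau)$. If $\rho>0$ then $z-p=\rho\nu$ and $A\leq\rho^{-1}I$.

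In either case $\ell^m$ is $C^1$, and at $(p,\tau)$ it has gradient $-\Lambda\nu$ and $\tau'$-derivative $-\Lambda cG$. Replacing $\rho$ by $\ell$ in $Z$ gives a $C^1$ function with a minimum at $(x_1,x_2,\tau)$. Varying $x_i$, we find
\begin{equation}\label{first}
\Lambda a_i\nu-\varepsilon D\psi(x_i)=\Lambda_i\nu_i,\qquad\Lambda_i\geq0.
\end{equation}
Here $\nu_i$ is the outward normal at $x_i$ if $x_i$ is a boundary point, and the right-hand side is zero otherwise.

Now decrease $\tau$. Keep $x_i$ fixed if it is an interior point, as Lemma~\ref{topology} permits. If it is a boundary point, let it follow the flow, so that its $\tau$-derivative is $-t_iG_i\nu_i$ with $G_i=f(\nu_i,A_i)$. Minimality gives
\begin{equation}\label{time}
\eta+\sum\Lambda_it_iG_i\leq\Lambda cG,
\end{equation}
where interior points contribute nothing to the sum.

In particular $\rho>0$. By \eqref{subhom}, $G\leq f(\nu,\rho^{-1}I)\leq C\rho^{-\alpha}$, so \eqref{time} implies $\eta\leq C\rho^{m-1-\alpha}=C\rho$. Hence $\rho$ and $\Lambda$ stay in a compact subset of $(0,\infty)$, and $A$ is bounded. For small $\varepsilon$, \eqref{first} now shows that both $x_i$ are boundary points, and that
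\begin{equation}\label{close}
|\nu_i-\nu|+|\Lambda_i-a_i\Lambda|\leq C\varepsilon.
\end{equation}

\emph{Step 3: Second derivatives.} We have $\rho(p',\tau)\leq|z'-p'|$ for all $z'\in M_{c\tau}$. So on the product of the three hypersurfaces, the function
\[|z'-a_1x_1'-a_2x_2'|^m+\varepsilon\psi(x_1')+\varepsilon\psi(x_2')\]
has a minimum at $(z,x_1,x_2)$. Its Euclidean gradient there is $(\Lambda\nu,-\Lambda_1\nu_1,-\Lambda_2\nu_2)$, and the Hessian of $|\cdot|^m$ is at most $m^2I$ on the unit ball. Differentiating twice along geodesics with velocities $v\perp\nu$ and $v_i\perp\nu_i$ gives
\begin{equation}\label{second}
\Lambda A(v,v)\leq\sum\Lambda_iA_i(v_i,v_i)+m^2\Big|v-\sum a_iv_i\Big|^2+\varepsilon\sum|v_i|^2.
\end{equation}

The forms $A_i$ may be unbounded as $\varepsilon\to0$, so we truncate them. Fix $N$ with $N\Lambda_i\geq3m^2$ for all small $\varepsilon$, and let $\tilde A_i=NA_i(NI+A_i)^{-1}$. Then $0\leq\tilde A_i\leq A_i$ and $\tilde A_i\leq NI$. Given $w_i\perp\nu_i$, the vector $v_i=N(NI+A_i)^{-1}w_i$ satisfies
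\[|v_i|\leq|w_i|,\qquad A_i(v_i,v_i)+N|v_i-w_i|^2=\tilde A_i(w_i,w_i),\]
as one checks in an eigenbasis. Moreover,
\[\Big|v-\sum a_iv_i\Big|^2\leq3\Big|v-\sum a_iw_i\Big|^2+3\sum|v_i-w_i|^2.\]
Therefore \eqref{second} implies
\begin{equation}\label{truncated}
\Lambda A(v,v)\leq\sum\Lambda_i\tilde A_i(w_i,w_i)+3m^2\Big|v-\sum a_iw_i\Big|^2+\varepsilon\sum|w_i|^2.
\end{equation}

\emph{Step 4: The limit.} Let $\varepsilon\to0$ along a sequence for which $\Lambda$, $\nu$, $A$ and $\tilde A_i$ converge, and use the same letters for the limits. By \eqref{close}, the inequality \eqref{truncated} passes to the limit for $v,w_i\in\nu^\perp$. Taking $v=\sum a_iw_i$ there shows that $A,\tilde A_1,\tilde A_2$ satisfy \eqref{parallel}. Lemma~\ref{algebra} gives
\[cf(\nu,A)\leq\sum a_it_if(\nu,\tilde A_i).\]
Before passing to the limit we had $G_i\geq f(\nu_i,\tilde A_i)$. So \eqref{time} and the continuity of $f$ give
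\[\eta+\Lambda\sum a_it_if(\nu,\tilde A_i)\leq\Lambda cf(\nu,A).\]
These two inequalities contradict $\eta>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
For (i), use Theorem~\ref{minkowski} with $\Omega^1=\Omega^2=\Omega'$ and $t_1=t_2=t$. Taking instead $\Omega^1=\Omega^2=\Omega$ and $t_1=t_2\geq t$ shows that the sets $\Omega_t$ decrease, and hence so do their recession cones. Conversely, if $\Omega_0+v\subset\Omega_0$ then $\Omega_t+v\subset\Omega_t$ by (i). This proves (ii).

For (iii), note that $G=-\langle\partial_tF,\nu\rangle$ is smooth, so it is enough to consider times $t_0\in(0,T)$. Put $t(s)=(t_0^\sigma+s)^{1+\alpha}$, and let $x(s)$ be a curve in $M$ with $x'(0)=t'(0)V$. Let $q(s)=F(x(s),t(s))$. By Theorem~\ref{minkowski}, the midpoint of $q(s)$ and $q(-s)$ lies in $\Omega_{t_0}$. Hence $\langle q''(0),\nu\rangle\leq0$.

Along the curve, $\langle q',\nu\rangle=-t'G$ and $\nu'=A(x')+t'\nabla G$. At $s=0$ we obtain
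\[\langle q'',\nu\rangle=-(t'G)'-\langle q',\nu'\rangle=-t''G-(t')^2\big(\partial_tG+2\langle\nabla G,V\rangle+A(V,V)\big).\]
Since $t''=\beta(t')^2/t$, this is \eqref{harnack}.
\end{proof}

\section{Locally convex curves}\label{sec curves}

In this section $F:\R\times[0,T]\to\R^2$ is a complete solution with curvature $\kappa>0$ and speed $G=\kappa^\alpha$. Write $\nu=e(\theta):=(\cos\theta,\sin\theta)$, where $\theta(x,t)$ is smooth and increasing in $x$. The unit tangent is $e'(\theta)$. Denote the range of $\theta(\cdot,t)$ by
\[I_t=(\theta_-(t),\theta_+(t)).\]
This interval may be unbounded. With $(\theta,t)$ as coordinates and $r=1/\kappa$, the formulae of Section~\ref{sec algebra} read
\[r=h_{\theta\theta}+h,\qquad h_t=-G=-r^{-\alpha},\qquad G_t=\alpha G^{1+1/\alpha}(G_{\theta\theta}+G).\]
We will use the following observation.
\begin{equation}\label{pi}
\text{If $u>0$ and $u''+u\leq0$ on an interval, then its length is at most $\pi$.}
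\end{equation}
Indeed, on $[a,a+\pi]$ the integral of $(u''+u)\sin(\theta-a)$ equals $u(a)+u(a+\pi)$.

\begin{lemma}\label{sturm}
If $I_t=I$ is independent of $t\in[0,T]$, then $G_t+\beta G/t\geq0$ for $t>0$.
\end{lemma}
\begin{proof}
Suppose the inequality fails at $(\theta_0,t_0)$.

\emph{Step 1: The osculating expander.} Let $\phi$ be the maximal positive solution of
\[\phi''+\phi=-\sigma\phi^{-1/\alpha},\qquad(\phi,\phi')(\theta_0)=t_0^\beta\,(G,G_\theta)(\theta_0,t_0).\]
By \eqref{pi}, after a rotation its domain is an interval $J\subset(-\pi/2,\pi/2)$. The function $\phi$ is concave, and by maximality it tends to zero at both ends of $J$. The functions
\[\hat h=-\sigma^{-1}t^\sigma\phi,\qquad\hat r=t^\sigma\phi^{-1/\alpha},\qquad\hat G=t^{-\beta}\phi\]
satisfy the same equations as $h$, $r$, $G$ for $t>0$. On $I\cap J$ define
\[Y=(h-\hat h)\sin\theta+(h-\hat h)_\theta\cos\theta+\text{const}.\]
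Up to the constant, this is the difference between the second coordinates of the two curves. We compute
\[Y_\theta=(r-\hat r)\cos\theta,\qquad Y_t=-(G-\hat G)\sin\theta-(G-\hat G)_\theta\cos\theta.\]
At a local maximum of $Y(\cdot,t)$ we have $r=\hat r$ and $(r-\hat r)_\theta\leq0$. So $G=\hat G$ and $(G-\hat G)_\theta\geq0$ there, and $Y_t\leq0$. Likewise $Y_t\geq0$ at a local minimum.

At $(\theta_0,t_0)$, the difference $G-\hat G$ vanishes to first order in $\theta$, and our assumption says that $(G-\hat G)_t<0$. The evolution equation then gives $(G-\hat G)_{\theta\theta}<0$. Thus $r>\hat r$ on a punctured neighbourhood of $\theta_0$ at time $t_0$, and for some small $d>0$,
\[Y(\theta_0-d,t_0)<Y(\theta_0,t_0)<Y(\theta_0+d,t_0).\]
At a slightly earlier time $t_1$ these inequalities still hold. But then $G>\hat G$ at $\theta_0$, and so $Y_\theta(\theta_0,t_1)<0$. Choose the constant so that $Y(\theta_0,t_1)=0$. We obtain $\mu_0\in(0,1)$ and points $\theta_1<\theta_2<\theta_3<\theta_4$ such that
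\begin{equation}\label{pattern}
(-1)^jY(\theta_j,t_1)>\mu_0,\qquad j=1,\dots,4.
\end{equation}
This survives a small rotation of $F$ with $\phi$ held fixed. So we may assume that $I$ and $J$ have no endpoint in common.

\emph{Step 2: The sign pattern persists backward in time.} Fix $t'\in(0,t_1)$, and consider times in $[t',t_1]$. Each endpoint of $I\cap J$ lies in exactly one of $I$ and $J$. Near an endpoint lying in $I$, $r$ is bounded and $\hat r\to\infty$, so $Y_\theta<0$. Near an endpoint lying in $J$, the expander is smooth and $\cos\theta$ is bounded away from zero, while $\int r\,d\theta$ diverges by completeness. So $Y\to+\infty$ at such a right endpoint, and $Y\to-\infty$ at such a left endpoint. The convergence is uniform in $t$ by Dini's theorem, since $h\sin\theta+h_\theta\cos\theta$ is monotone in $\theta$.

We can therefore choose $[a,b]\subset I\cap J$, containing the points in \eqref{pattern}, with the following properties. At $a$, either $Y_\theta<0$ for all $t\in[t',t_1]$ or $Y<-1$ for all such $t$. At $b$, either $Y_\theta<0$ for all such $t$ or $Y>1$ for all such $t$. Define the continuous function
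\[\mu(t)=\max_{a\leq\theta_1\leq\dots\leq\theta_4\leq b}\ \min\Big\{1,\ \min_j\,(-1)^jY(\theta_j,t)\Big\}.\]

Suppose $\mu(t)>0$ and $t>t'$. We can pick a maximising quadruple in which each $\theta_j$ maximises $(-1)^jY$ over its component of $\{(-1)^jY>0\}\cap[a,b]$. If $\theta_j\in(a,b)$ then $(-1)^jY_t\leq0$ there, by Step 1. If $\theta_1=a$ or $\theta_4=b$ then $Y_\theta\geq0$ at that point, so $(-1)^jY>1$ there at all times. Testing with this quadruple gives $\mu(t-s)\geq\mu(t)-o(s)$ as $s\downarrow0$. It follows that $\mu(t')\geq\mu(t_1)\geq\mu_0$.

\emph{Step 3: The pattern is impossible for small times.} We have $\min\{r,\hat r\}\leq C$ on $(I\cap J)\times(0,t_1]$, because near each endpoint one of the two functions is bounded. Take a maximising quadruple at time $t'$. Each of $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$ contains a point where $Y_\theta>0$. At these points $\hat r<r$, so $\hat r\leq C$. Since $\phi$ is concave, $\hat r\leq C$ on all of $[\theta_2,\theta_3]$. Consequently
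\[2\mu_0\leq Y(\theta_2,t')-Y(\theta_3,t')\leq\int_{\theta_2}^{\theta_3}\hat r\,d\theta\leq\int_J\min\{C,(t')^\sigma\phi^{-1/\alpha}\}\,d\theta.\]
The right-hand side tends to zero with $t'$, by dominated convergence. This is a contradiction.
\end{proof}

It remains to show that total curvature can neither escape to infinity nor arrive from there.

\begin{lemma}\label{constant}
The interval $I_t$ is independent of $t$.
\end{lemma}
\begin{proof}
We state the first two steps for $\theta_+$. By reflection they apply also to $-\theta_-$. Being a supremum of continuous functions, $\theta_+$ is lower semicontinuous.

\emph{Step 1: $\theta_+$ is nondecreasing.} Suppose $L=\theta_+(t_2)$ is finite and $t_2>0$. We claim that $\theta_+(t_1)\leq L$ for all $t_1<t_2$ close to $t_2$. For such $t_1$ there is an $x_0$ with $L-\pi/4<\theta(x_0,t)<L$ on $[t_1,t_2]$. If $\theta_+(t_1)>L$, choose $\vartheta\in I_{t_1}\cap(L,L+\pi/4)$.

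Given $x>x_0$, let $y(t)$ be the largest point of $[x_0,x]$ at which $\theta(\cdot,t)\leq\vartheta$. This function is Lipschitz, and for almost every $t$ either $y'=0$ or $\theta(y,t)=\vartheta$. Hence, almost everywhere,
\[\frac{d}{dt}\langle F(y(t),t),e(\vartheta)\rangle=-G\cos(\vartheta-\theta)+y'|F_x|\sin(\vartheta-\theta)\leq0.\]
At time $t_1$ the inner product is at most $h(\vartheta,t_1)$, and at time $t_2$ we have $y=x$. So $\langle F(x,t_2),e(\vartheta)\rangle$ is bounded above as $x\to\infty$. But its arclength derivative is at least $\sin(\vartheta-L)>0$, which contradicts completeness. This proves the claim.

If we had $\theta_+(t')>\theta_+(t'')$ with $t'<t''$, lower semicontinuity would give a first time $t_2\in(t',t'']$ at which $\theta_+\leq\theta_+(t'')$. The claim rules this out.

\emph{Step 2: If $t_1<t_2$ and $\theta_+(t_2)<\theta_+(t_1)+\pi/4<\infty$, then $\theta_+(t_2)=\theta_+(t_1)$.} By Step 1 and compactness, there is an $x_0$ such that $|\theta-\theta_+(t_1)|<\pi/4$ on $[x_0,\infty)\times[t_1,t_2]$. After a rigid motion, these ends therefore contain the graphs of convex functions $u(y,t)$, $y\geq0$, with
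\[|u_y|\leq1,\qquad0<u_t=\sqrt{1+u_y^2}\,\kappa^\alpha\leq2u_{yy}^\alpha.\]
For large $y_1$, the function
\[u(y_1,t_1)+1+(y-y_1)^2+2^{2+\alpha}(t-t_1)\]
exceeds $u$ at $t=t_1$, at $y=0$, and for large $y$. At a first point of contact we would have $u_{yy}\leq2$ and $u_t\geq2^{2+\alpha}$, which is impossible. Setting $y=y_1$, we see that $u(\cdot,t_2)-u(\cdot,t_1)$ is bounded. So the two graphs have the same limiting slope.

\emph{Step 3: There are no jumps.} Let $t_1=\sup\{t:I_t=I_0\}$. Step 1 and semicontinuity give $I_{t_1}=I_0$. Suppose $t_1<T$. If $\theta_+(t)\to\infty$ as $t\downarrow t_1$, then $\theta_+\equiv\infty$ after $t_1$. Otherwise Step 2 shows that $\theta_+$ is constant for a short time after $t_1$. Thus $I_t$ equals a fixed interval $I\supsetneq I_{t_1}$ for $t$ in some interval $(t_1,t_2]$.

Apply Lemma~\ref{sturm} with initial times decreasing to $t_1$. It shows that $(t-t_1)^\beta G(\theta,t)$ is nondecreasing on $(t_1,t_2]$. Since $\beta<1$ and $h_t=-G$, the function $h$ is bounded on $K\times(t_1,t_2]$ for each compact $K\subset I$.

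Fix $\vartheta\in I$ and $x_0\in\R$, and define $x(t)$ by $\theta(x(t),t)=\vartheta$. Choose a nonnegative $\chi\in C^\infty_c(I)$ which equals one on an interval containing $\vartheta$ and $\theta(\{x_0\}\times[t_1,t_2])$. The $g(t)$-distance from $x_0$ to $x(t)$ is at most
\[\int\chi r\,d\theta=\int(\chi''+\chi)h\,d\theta,\]
which is bounded. Lengths decrease under the flow, so $g(t)\geq g(T)$, and $g(T)$ is complete. Hence $x(t)$ has an accumulation point as $t\downarrow t_1$, and $\vartheta\in I_{t_1}$. Thus $I=I_{t_1}$, a contradiction.
\end{proof}

Together, Lemmas~\ref{sturm} and \ref{constant} prove \eqref{harnack} for $F$.

\section{Immersed solutions}

We now prove Theorem~\ref{main}. Since $\gamma$ is positive and homogeneous, $0\notin\Gamma$, so $A$ never vanishes. If $n=1$, we lift to the universal cover, rescale time and apply Section~\ref{sec curves}.

For $n\geq2$ we use two classical theorems about a complete, connected, smooth hypersurface in $\R^{n+1}$ with nonnegative sectional curvature. If some sectional curvature is positive, then it is embedded as the boundary of a convex set with interior (Sacksteder \cite{Sac}). If it is flat, then its universal cover is immersed as the product of a complete plane curve with $\R^{n-1}$ (Hartman--Nirenberg \cite{HN}).

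Let $\mathcal T$ be the set of times at which $A$ has rank at least two somewhere. It is relatively open in $[0,T]$. By Sacksteder's theorem and Lemma~\ref{extension}, $F$ is a convex solution on every compact interval in $\mathcal T$.

\begin{lemma}
Either $\mathcal T=[0,T]$ or $\mathcal T$ is empty.
\end{lemma}
\begin{proof}
Otherwise some component $\mathcal J$ of $\mathcal T$ has an endpoint $t_*\notin\mathcal T$, and $M_{t_*}$ contains an affine $(n-1)$-plane. We show that $\Omega_t$ contains such a plane for some $t\in\mathcal J$. Then $\Omega_t$ splits off a factor $\R^{n-1}$, contradicting $t\in\mathcal T$.

By Corollary~\ref{convex}(ii), the sets $\Omega_t$ decrease on $\mathcal J$. If $t_*$ is the right endpoint, it follows that $M_{t_*}\subset\Omega_t$ for $t\in\mathcal J$, and we are done.

If $t_*$ is the left endpoint, let $U=\bigcup_{t\in\mathcal J}\inte\Omega_t$. This is an open convex set whose closure contains $M_{t_*}$. So there are an affine $(n-1)$-plane $\Pi$ and a radius $r>0$ such that $\bar B_r(p)\subset U$ for all $p\in\Pi$. Each of these balls is compact, and so lies in $\Omega_t$ for all $t\in\mathcal J$ close enough to $t_*$. Compare with shrinking spheres, using Corollary~\ref{convex}(i). This gives $p\in\Omega_{t_*+d}$, where $d>0$ is small and independent of $p$. Hence $\Pi\subset\Omega_{t_*+d}$.
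\end{proof}

If $\mathcal T=[0,T]$, then \eqref{harnack} follows from Corollary~\ref{convex}(iii).

Suppose $\mathcal T$ is empty, and pass to the universal cover. Each $M_t$ is a cylinder over a curve of positive curvature $\kappa$ in a two-dimensional subspace $P_t$. This subspace is spanned by the normals of $M_t$, and it contains $\partial_t\nu=\nabla G$. Locally in time it has a basis $\nu(x_1,t),\nu(x_2,t)$ whose derivatives lie in $P_t$, so $P_t=P$ is constant. Since $\partial_tF\in P$, the projection of $F$ to $P^\perp$ does not depend on time. Each level set of this projection is a complete curve moving with speed $\gamma(0,\dots,0,1)^\alpha\kappa^\alpha$. After rescaling time, Section~\ref{sec curves} gives \eqref{harnack} for these curves. The component of $V$ in $P^\perp$ does not affect \eqref{harnack}, so Theorem~\ref{main} is proved.

\section{The equality case}

Here we prove Theorem~\ref{rigidity}. We first check that the Gauss map parametrisation is available on a fixed connected domain $\mathcal N$. For $n=1$, we lift to the universal cover and use Lemma~\ref{constant}.

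For $n\geq2$, $F$ is an embedded convex solution with $A>0$, so its Gauss map is a diffeomorphism onto its image. This image is the set of unit vectors $z$ with $\langle z,v\rangle<0$ for every nonzero $v$ in the recession cone. Indeed, for such $z$ the function $\langle\cdot,z\rangle$ attains its maximum on $\Omega_t$. Conversely, any normal satisfies $\langle z,v\rangle\leq0$, and equality would place a ray in $M_t$. By Corollary~\ref{convex}(ii), the image does not depend on $t$.

A concave, strictly increasing function on a half-line has positive derivative. So $\dot\gamma_*^{ij}$ is positive-definite, and the operator $\mathcal L$ in \eqref{linear} is locally uniformly elliptic. Differentiating \eqref{linear} and using the concavity of $\gamma_*$ gives Andrews' inequality \cite{And}:
\[G_{tt}-\mathcal LG_t=\frac{G_t^2}{\beta G}-\alpha\gamma_*^{-\alpha-1}\ddot\gamma_*(R_t,R_t)\geq\frac{G_t^2}{\beta G}.\]
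Put $Q=G_t$ in case (i), and $Q=G_t+\beta G/t$ in case (ii). Then, respectively,
\[Q_t-\mathcal LQ\geq0,\qquad Q_t-\mathcal LQ\geq\Big(\frac{G_t}{\beta G}-\frac1t\Big)Q.\]
By Corollary~\ref{ancient} and Theorem~\ref{main}, $Q\geq0$. If $Q$ vanishes somewhere at time $t_0$, the strong maximum principle gives $Q\equiv0$ on $\mathcal N$ for $t\leq t_0$.

In case (i), $G$ is then independent of $t\leq t_0$, and
\[R(t)=R(t_0)+(t_0-t)\mathcal R[G].\]
This is positive-definite for all $t\leq t_0$, so $\mathcal R[G]\geq0$. Since $\mathcal LG=G_t=0$, we conclude that $\mathcal R[G]=0$. Hence $G=-\langle\xi,z\rangle$ for a constant vector $\xi$, and $M_t=M_{t_0}+(t-t_0)\xi$ for $t\leq t_0$.

In case (ii), we have $G=t^{-\beta}\phi(z)$ for $t\leq t_0$, and so $h=h_0(z)-\sigma^{-1}t^\sigma\phi(z)$. Thus $R=R_0+t^\sigma R_1$, where $R_0=\mathcal R[h_0]\geq0$ and $R_1$ are independent of $t$. By homogeneity,
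\[\gamma_*(t^{-\sigma}R_0+R_1)=t^{-\sigma}G^{-1/\alpha}=\phi^{-1/\alpha}.\]
Differentiating in $t$ gives $\dot\gamma_*^{ij}(R_0)_{ij}=0$, so $R_0=0$. Hence $h_0=\langle p,z\rangle$ for some $p$, and $M_t-p=(t/t_0)^\sigma(M_{t_0}-p)$ for $t\leq t_0$.

To reach later times we use uniqueness. This is available also for $n=1$. There $G_{\theta\theta}+G\leq0$ at time $t_0$, so $\mathcal N$ has length at most $\pi$ by \eqref{pi}. Each $M_t$ is then a complete convex graph, and $F$ is a convex solution. In the two cases, consider respectively the convex solutions
\[\Omega_{t-d}+d\xi\quad(d>0),\qquad p+k(\Omega_{k^{-1-\alpha}t}-p)\quad(k>1).\]
They agree with $\Omega_t$ at time $t_0$, and hence at all later times by Corollary~\ref{convex}(i). Taking $d$ or $k$ large completes the proof.

\section{The need for inverse-concavity}

Finally we prove Proposition~\ref{necessary}. Under its hypothesis the flow is strictly parabolic. We use short-time existence and smooth dependence on the initial data for compact hypersurfaces.

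For (i), fix $z\in S^n$ and positive-definite forms $R_1,R_2$ on $z^\perp$. Let $\Omega^i_0$ be an ellipsoid with $A^{-1}=R_i$ at the point with normal $z$. Then $\Omega_0=\frac12(\Omega^1_0+\Omega^2_0)$ is smooth and strictly convex, with $A^{-1}=R:=\frac12(R_1+R_2)$ at the corresponding point. Put $b_i=\gamma_*(R_i)$ and $b=\frac12(b_1+b_2)$. For small $\tau\geq0$, the assumed inclusion shows that the support functions satisfy
\[h(z,b^{1+\alpha}\tau)\geq\tfrac12\sum h^i(z,b_i^{1+\alpha}\tau),\]
with equality at $\tau=0$. Differentiating there gives $b^{1+\alpha}\gamma_*(R)^{-\alpha}\leq b$, that is, $\gamma_*(R)\geq b$. So $\gamma_*$ is concave.

For (ii) we adapt the mechanism for loss of convexity found by Andrews, McCoy and Zheng \cite{AMZ}. Let $\tilde\gamma=\gamma(0,\cdot)$, and suppose $\tilde\gamma_*$ is not concave. Then there are symmetric $(n-1)\times(n-1)$ matrices $R>0$ and $S$ such that $\tilde\gamma_*(R+sS)$ has positive second derivative at $s=0$. By homogeneity, adding a multiple of $R$ to $S$ leaves this second derivative unchanged. In this way we can make the first derivative nonzero, but so small that
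\[q(s)=\tilde\gamma_*(R+sS)^{-\alpha}\quad\text{satisfies}\quad q'(0)\neq0,\quad q''(0)<0.\]

For $x=(s,y)$ near the origin in $\R\times\R^{n-1}$, and for $\varepsilon>0$ and $\delta\geq0$, define
\[u_\delta(x)=\tfrac12\langle(R+sS)^{-1}y,y\rangle+\varepsilon|x|^4+\delta|x|^2.\]
The first term is convex in $(s,y)$, since it equals $\sup_\zeta\big(\langle y,\zeta\rangle-\frac12\langle(R+sS)\zeta,\zeta\rangle\big)$. For $K$ large depending on $\varepsilon$, the set
\[\Omega^\delta=\{(x,w):u_\delta(x)\leq w-Kw^2\}\]
is a smooth compact convex body. Its boundary has $A>0$ if $\delta>0$. For $\delta=0$ it has $A>0$ except at the origin and at its mirror image $(0,1/K)$. At those two points $A=\operatorname{diag}(0,R^{-1})$, which has eigenvalues in $\Gamma$.

Let $\delta=0$ and write the boundary near the origin as a graph. Along $y=0$ we find
\[G=q(s)+O(\varepsilon s^2)+O(|s|^3),\]
where the first implied constant is independent of $\varepsilon$ and $K$. Fix $\varepsilon$ small. At the origin we then have $\nabla_1G\neq0$ and $\nabla_1\nabla_1G<0$. The variation formula $\partial_tA_{ij}=\nabla_i\nabla_jG-GA^2_{ij}$ shows that $A_{11}$ becomes negative there immediately.

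By smooth dependence, for small $\delta>0$ the solution starting from $\partial\Omega^\delta$ has a first time $t_\delta>0$ at which $A$ has a unit null vector $v_\delta$, and $t_\delta\to0$ as $\delta\to0$. Along a subsequence, and up to the mirror symmetry, $v_\delta$ converges to $\pm e_1$ at the origin. So $\langle\nabla G,v_\delta\rangle\neq0$ for some small $\delta$. This solution has $A\geq0$ on $[0,t_\delta]$, but \eqref{harnack} fails at time $t_\delta$ when $V$ is a suitable large multiple of $v_\delta$.

\begin{thebibliography}{99}

\bibitem{And} B. Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. 217 (1994), 179--197.

\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, arXiv:1104.0756.

\bibitem{Ang} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

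\bibitem{ADS} S. Angenent, P. Daskalopoulos and N. \v{S}e\v{s}um, \emph{Dynamics of convex mean curvature flow}, arXiv:2305.17272.

\bibitem{BCL} S. Biton, P. Cardaliaguet and O. Ley, \emph{Nonfattening condition for the generalized evolution by mean curvature and applications}, Interfaces Free Bound. 10 (2008), 1--14.

\bibitem{BL} T. Bourni and M. Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, arXiv:1912.06623.

\bibitem{BLL} T. Bourni, M. Langford and S. Lynch, \emph{Collapsing and noncollapsing in convex ancient mean curvature flow}, arXiv:2106.06339.

\bibitem{BH} S. Brendle and G. Huisken, \emph{A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. 210 (2017), 559--613.

\bibitem{CCD} B. Choi, K. Choi and P. Daskalopoulos, \emph{Convergence of Gauss curvature flows to translating solitons}, arXiv:1901.01080.

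\bibitem{Chow} B. Chow, \emph{On Harnack's inequality and entropy for the Gaussian curvature flow}, Comm. Pure Appl. Math. 44 (1991), 469--483.

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, arXiv:2110.12026.

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

\bibitem{Ham} R. S. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. 41 (1995), 215--226.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

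\bibitem{ILS} K. Ishige, Q. Liu and P. Salani, \emph{Parabolic Minkowski convolutions of viscosity solutions to fully nonlinear equations}, arXiv:1903.08676.

\bibitem{IS} H. Ishii and P. Souganidis, \emph{Generalized motion of noncompact hypersurfaces with velocity having arbitrary growth on the curvature tensor}, Tohoku Math. J. 47 (1995), 227--250.

\bibitem{Kor} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Lyn} S. Lynch, \emph{A differential Harnack inequality for noncompact evolving hypersurfaces}, arXiv:2310.07369.

\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Sac} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. 82 (1960), 609--630.

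\bibitem{Son} H. M. Soner, \emph{Motion of a set by the curvature of its boundary}, J. Differential Equations 101 (1993), 313--372.

\end{thebibliography}

\end{document}
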